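# Mutual information of a binary communication channel: the exact finite-size term and the fluctuations around the replica solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the mutual information of a perceptron with $N$ correlated Gaussian inputs, $P=\alpha N$ deterministic binary outputs and random Gaussian couplings. Its extensive part is given by the replica solution. We determine the remainder, for every $\alpha$ and every input covariance whose spectrum stays away from zero and infinity. We prove that (1) the average information equals the replica value plus a constant, obtained in closed form, with an error $O(N^{-1/2+\varepsilon})$, and (2) the sample-to-sample fluctuations of the total information are asymptotically Gaussian and of order one, with an explicit variance. The relative fluctuations therefore decay as $1/N$.

PACS: 87.10.+e, 64.60.Cn

## 1 Introduction

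A layer of sensory neurons turns a continuous signal $\xi$ into a code $v$. The quality of the code is measured by the mutual information (MI), the average of $\ln[p(v,\xi)/p(v)p(\xi)]$. We use natural logarithms; division by $\ln2$ gives bits.

For a linear Gaussian channel the MI is a log-determinant, and random matrix theory gives both its mean and its order-one fluctuations [1]. For binary outputs, Nadal and Parga [2] computed the MI per input with the replica-symmetric (RS) ansatz. Turiel, Korutcheva and Parga [3] proposed another expression, which differs from the RS one at order $\alpha^3$, and argued for a phase transition. Dominguez, Maravall, Turiel, Ciria and Parga [4] compared the two numerically. They concluded that the RS coefficient is excluded, and they fitted the relative fluctuations to $N^{-1/2}$.

Later rigorous work went the other way. Barbier, Krzakala, Macris, Miolane and Zdeborová [5] proved the RS formula for generalised linear channels with independent inputs, including the present channel with white inputs. Extensions to structured matrices followed [6]. These theorems give the MI up to an error $o(N)$, and we claim no novelty for the leading term.

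Results at constant order exist for other models, such as the Sherrington–Kirkpatrick model [7, 8] and the spiked Wigner model [9]. For perceptrons, the closest ones are those of Abbe, Li and Sly [10] and of Du, Gong, Huang and Li [11]. They concern even activations, in a regime where replicas have zero overlap. In the binary channel the overlap is positive at every $\alpha>0$.

Here we obtain the constant-order term of the MI and its limiting distribution at all $\alpha$. To our knowledge neither was known, even for white inputs. Several ideas in the proof are borrowed. Combining log-concavity with the cavity method goes back to Shcherbina and Tirozzi [12] and Talagrand [13]; see [14] for its use in inference. Extracting finite-size terms from overlap covariances along an interpolation is the strategy of [8, 9]. The splitting of the replica Hessian is that of de Almeida and Thouless [15].

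## 2 The Binary Channel

The input is $\xi\sim N(0,C)$ in $\mathbb R^N$. The outputs are $v_\mu=\mathrm{sign}(J_\mu\cdot\xi)$, $\mu=1,\dots,P$, with independent couplings $J_\mu\sim N(0,I/N)$. A coupling covariance $\Gamma$ can be absorbed by replacing $C$ with $\Gamma^{1/2}C\Gamma^{1/2}$. Since the channel is deterministic, its MI is the output entropy

$$H=H(J)=-\sum_v p(v|J)\ln p(v|J).$$

Write $\mathrm{tr}=N^{-1}\mathrm{Tr}$ and $\gamma=\mathrm{tr}\,C^2$. The scale of $C$ is irrelevant, so we take $\mathrm{tr}\,C=1$. We assume that, for a fixed $K$,

$$K^{-1}\le C\le K,\qquad K^{-1}\le\alpha=P/N\le K. \tag{1}$$

All estimates are uniform under (1).

## 3 Analytical results and an example

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and let $h_2$ be the binary entropy. For $0\le q<1$ put $V=1-q$ and, with $z\sim N(0,1)$,

$$\psi(q)=E\,h_2\big(\Phi(z\sqrt{q/V})\big),\qquad F(q)=\sqrt{\frac{2}{\pi V}}\;E\,\frac{\varphi(\sqrt q\,z)}{\Phi(\sqrt q\,z)} .$$

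The RS solution is

$$\hat q=\alpha F(q),\qquad V=\mathrm{tr}\,\Sigma,\qquad \Sigma=(C^{-1}+\hat q)^{-1}, \tag{2}$$

$$i_{RS}=\alpha\psi(q)+\tfrac12\mathrm{tr}\ln(I+\hat qC)-\tfrac12\hat qV. \tag{3}$$

With $F$ and $F'$ evaluated at the solution of (2), define

$$u=\mathrm{tr}\,\Sigma^2,\qquad \kappa=\frac{(1-q^2)F'-qF}{V^2},\qquad \lambda=\alpha uF^2,$$

$$d_R=1-\alpha uF',\qquad d_A=V-\Big(\frac{2F'}{F}-\frac1V\Big)(2\hat qu-qV).$$

The two quantities that we compute are

$$\begin{aligned}i_1={}&\tfrac12\ln d_A-\tfrac14\ln d_R\\&+\frac{\alpha}{2d_R}\Big\{\gamma\big[2VF-V^2F'-\lambda\big]-u\big[2F-(1-2q)F'-(\tfrac32-q)\kappa-\tfrac12F^2\big]\Big\},\end{aligned} \tag{4}$$

$$\sigma^2=-\tfrac12\ln(1-\lambda)-\tfrac12\lambda+\tfrac12\alpha F^2\,\mathrm{tr}\,(VC-\Sigma)^2 . \tag{5}$$

**Theorem.** *Assume (1). Equations (2) have a unique solution. For large $N$, the numbers $d_R$, $d_A$, $1-\lambda$ and $\sigma^2$ are bounded below by a positive constant. For every $\varepsilon>0$,*

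$$E\,H=Ni_{RS}+i_1+O(N^{-1/2+\varepsilon}),\qquad \mathrm{Var}\,H=\sigma^2+O(N^{-1/2+\varepsilon}), \tag{6}$$

*and $(H-Ni_{RS}-i_1)/\sigma$ converges in distribution to $N(0,1)$.*

For **white inputs**, $u=V^2$ and $\hat q=q/V$. Then $d_A=2d_R-1$, $\lambda=q^2/\alpha$, and the last term of (5) vanishes.

For **small $\alpha$**, put $k=2/\pi$ and $\gamma_3=\mathrm{tr}\,C^3$. Inserting $F=k+k^2q+(3k^3-2k^2+k/2)q^2+O(q^3)$ in (2)–(5) gives

$$\begin{aligned}
i_{RS}&=\alpha\ln2-\frac{\gamma}{\pi^2}\alpha^2+\Big(\frac{4\gamma_3}{3\pi^3}-\frac{4\gamma^2}{\pi^4}\Big)\alpha^3+O(\alpha^4),\\
i_1&=\frac{\gamma}{\pi^2}\alpha+\Big(\frac{4\gamma_3-5\gamma^2}{\pi^2}-\frac{4\gamma_3}{\pi^3}+\frac{10\gamma^2}{\pi^4}\Big)\alpha^2+O(\alpha^3),\\
\sigma^2&=\frac{4\gamma^2}{\pi^4}\alpha^2+O(\alpha^3).
\end{aligned}\tag{7}$$

The **example of [4]** is $C_{ij}=X^{|i-j|}$ with fixed $0\le X<1$. As $N\to\infty$,

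$$\gamma=\frac{1+X^2}{1-X^2},\quad \gamma_3=\frac{3\gamma^2-1}{2},\quad V=(1+2\gamma\hat q+\hat q^2)^{-1/2},\quad u=(\gamma+\hat q)V^3 .$$

The matrix $C^{-1}$ is tridiagonal. With $\rho=(\gamma+\hat q+1/V)/(\gamma+1)$, the three-term recursion for its determinant gives

$$\tfrac12\ln\det(I+\hat qC)=\tfrac N2\ln\rho+i_\partial+O(X^{2N}),\qquad i_\partial=\tfrac12\ln\frac{V(\rho-X^2)^2}{\rho\,(1-X^2)^2}.$$

Expression (3) is stationary in $q$ and $\hat q$. Hence (6) holds with the limiting spectrum if $i_1$ is replaced by $i_1+i_\partial$.

In bits, the cubic coefficient in (7) is $a_3=[(6-12/\pi)\gamma^2-2]/(3\pi^3\ln2)$. This is the RS value that [4] rejects. At $X=0.5$ it equals $0.063$, against the reported $0.28$. Writing $1/N=\alpha/P$, the constant term shifts it by only $-0.027/P$, so it does not explain the difference. The downward bias of a histogram estimate of entropy would add a positive slope to the regression used there, but we have not established that this is the cause.

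## 4 Method

We write $U=O_*(N^{-a})$ if $\|U\|_{L^k}=O(N^{-a+\varepsilon})$ for all $k$ and $\varepsilon>0$. Such bounds pass to products, to conditional expectations, and to maxima over polynomially many variables.

**Auxiliary channels.** Add independent $N(0,\tau^2)$ noise to each $J_\mu\cdot\xi$, with $\tau=N^{-4}$. An output then flips with probability $O(\tau/|J_\mu|)$. Since $h_2(x)\le2\sqrt x$, the output entropy changes by $O(1/N)$ in $L^2$. We work with this smoothed channel, whose likelihood is $\theta(v_\mu J_\mu\cdot x)$ with $\theta(h)=\Phi(h/\tau)$.

The *channel $(p,r)$* reveals the first $p\le P$ outputs and $Y=\sqrt r\,\xi+N(0,I)$, with $r\geq0$ bounded. Put $s=p/N$. Its posterior $\langle\cdot\rangle$ has mean $m$ and covariance $S$. Let $\hat m$ be a unit vector along $m$.

Replicas $x^1,x^2,\dots$ are independent posterior samples, and $\nu=E\langle\cdot\rangle$. By Bayes' rule $\xi$ is itself a replica, so each $x^a$ is $N(0,C)$ and independent of $J$. Below, $A$ denotes a deterministic bounded function of $C$, and

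$$R^A_{ab}=x^a\cdot Ax^b/N,\qquad R=R^I .$$

**The scalar equation.** Let $\omega\sim N(0,q)$, $\Phi_v=\Phi(v\omega/\sqrt V)$ and $\ell_v=\ln\Phi_v$. Completing a square shows that $F=E\sum_v\Phi_v(\partial_\omega\ell_v)^2=-E\sum_v\Phi_v\partial_\omega^2\ell_v$. The heat equation $\partial_q\Phi_v=-\frac12\partial_\omega^2\Phi_v$ gives $\psi'=-F/2$ and $F'=E\sum_v\Phi_v(\partial_\omega^2\ell_v)^2$. Since $-1/V\le\partial_\omega^2\ell_v\le0$,

$$F^2\le F'\le F/V. \tag{8}$$

**Lemma 1.** *Let $\Sigma_t=(C^{-1}+t)^{-1}$, $t(q)=r+sF(q)$ and $\Theta(q)=\ln[\mathrm{tr}\,\Sigma_{t(q)}/V]$. Then $V\Theta'\ge1/(1+Kt)$, and $\Theta$ has a unique zero, which is bounded away from 1.*

*Proof.* By (8),

$$V\Theta'=1-VsF'\,\frac{\mathrm{tr}\,\Sigma_t^2}{\mathrm{tr}\,\Sigma_t}\ge1-t\|\Sigma_t\|\ge\frac1{1+Kt}.$$

Also $\Theta(0)\le0$. Since $F=O(V^{-1/2})$, we have $\Theta\to\infty$ uniformly as $q\to1$. ∎

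At $(s,r)=(\alpha,0)$ this gives uniqueness in (2), and $1-\lambda\ge d_R=V\Theta'\ge1/(1+K\hat q)$. By (1), $q$ and $\lambda$ are bounded below, and so is $\sigma^2\ge\lambda^2/4$. The implicit function theorem shows that $i_{RS}$ is analytic in $\alpha>0$ for any fixed spectrum.

**Lemma 2.** *We have $S\le K$, $\hat m\cdot(x^a-m)=O_*(1)$, and*

$$R^A_{ab}=\frac{m\cdot Am}N+\delta_{ab}\,\mathrm{tr}\,AS+O_*(N^{-1/2}),\qquad R^A_{aa}=\mathrm{tr}\,AC+O_*(N^{-1/2}).$$

*For some constant $c_0>0$, $\Pr(\mathrm{tr}\,S<2c_0)\le e^{-N}$ for large $N$.*

*Proof.* The posterior is $e^{-U}$ with $\nabla^2U\ge1/K$. By Caffarelli's theorem [16] it is a $\sqrt K$-Lipschitz image of the standard Gaussian. So it satisfies the Poincaré inequality with constant $K$, and its $L^k$ versions with constants independent of $N$. This gives the first three claims. The fourth holds because $x^a\sim N(0,C)$.

The ball of squared radius $2N\,\mathrm{tr}\,S$ around $m$ has posterior mass at least $1/2$. The posterior density is at most $((K+r)/2\pi)^{N/2}/p(v|Y,J)$. Therefore

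$$p(v|Y,J)\le2\,[2e(K+r)\,\mathrm{tr}\,S]^{N/2}.$$

On the other hand, $\Pr(p(v|Y,J)\le t)\le2^pt$. The last claim follows. ∎

We take $c_0$ small enough that the zero in Lemma 1 is at most $1-c_0$.

**Sums over replicas.** Suppose that an averaged expression is symmetric in all labels above $n_0$. In its sum over labels in $\{1,\dots,n\}$, a pattern with $k$ distinct new labels has weight $(n-n_0)\cdots(n-n_0-k+1)$. This polynomial *defines* the sum for complex $n$, and polynomial identities valid for large integers remain valid.

All replica sums have this meaning, with $n=1$ unless stated otherwise. For instance, $\sum_{c\ne1}R_{2c}$ stands for $R_{22}-R_{23}$ when multiplied by a function of $x^1,x^2$. The all-ones matrix $\Pi$ satisfies $\Pi^2=n\Pi$.

Put $Q=VI+q\Pi$. For a list of labels in which the distinct labels occur $j_1,j_2,\dots$ times, define

$$G_{a_1\dots a_j}=E\sum_{v=\pm1}\Phi_v^{\,n}\prod_i\frac{\partial_\omega^{j_i}\Phi_v}{\Phi_v}.$$

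For integer $n$ this equals $\sum_vE\,\partial_{a_1}\cdots\partial_{a_j}\prod_{a\le n}1(vh^a>0)$, with $h\sim N(0,Q)$. It vanishes for odd $j$. At $n=1$ we have $G=1$, $G_{ab}=F(1-\delta_{ab})$ and $G_{1111}=0$.

**Adding one output.** Let $g\sim N(0,I/N)$ be a new row, $h^a=g\cdot x^a$ and $Z_v=\langle\theta(vh^1)\rangle$. Let $f$ be a function of $n_0$ replicas, bounded by a fixed power of $N+\sum|x^a|$. Let $\mathbf e$ be $Ax^b$ or a difference of two such vectors. Define

$$\mathcal E_n[f]=E_g\sum_vZ_v^{\,n-n_0}\Big\langle f\prod_{c\le n_0}\theta(vh^c)\Big\rangle .$$

Define $\mathcal E_n[f;a,\mathbf e]$ in the same way, with $(g\cdot\mathbf e)\,\partial/\partial h^a$ applied to the product. At $n=1$ these are averages in the channel with one more output.

**Lemma 3.** *Let $q_*\in[0,1-c_0]$ be a function of the data such that $|m|/\sqrt N=\sqrt{q_*}+O_*(N^{-1/2})$. Evaluate $Q$ and $G$ at $q_*$, and put $W=R-Q$. Then*

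$$\mathcal E_n[f]\simeq\Big\langle f\Big(G+\tfrac12\sum G_{ab}W_{ab}+\tfrac18\sum G_{abcd}W_{ab}W_{cd}\Big)\Big\rangle, \tag{9}$$

$$\mathcal E_n[f;a,\mathbf e]\simeq\Big\langle f\sum_c\frac{\mathbf e\cdot x^c}{N}\Big(G_{ac}+\tfrac12\sum G_{ackl}W_{kl}\Big)\Big\rangle. \tag{10}$$

*Truncation after order $j$ in $W$ leaves an error at most $N^{-(j+1)/2+\varepsilon}\langle|f|\rangle+\Omega$, where $E|\Omega|=O(N^{-D})$ for any prescribed $D$. This holds at $n=1$. For $f=1$, (9) holds uniformly on $|n-1|\le1/2$, so it may be differentiated at $n=1$.*

*The same holds when $g$ is added to two channels with independent inputs and a common constant $q_*$ bounded below. The channels may share rows. With $T_{ab}=x^a\cdot x'^b/N$, the expansion is that of*

$$\exp\Big(\tfrac12\sum W_{ab}\partial_a\partial_b+\tfrac12\sum W'_{ab}\partial'_a\partial'_b+\sum T_{ab}\partial_a\partial'_b\Big)GG',$$

*where $\partial_a$ and $\partial'_b$ append indices to $G$ and $G'$. In (10), $c$ runs over both families of replicas.*

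*Proof.* (i) Put $z=\sqrt N g\cdot\hat m$, $\omega=\sqrt{q_*}z$, $\zeta^a=h^a-\omega$ and $V_*=1-q_*$. Given the replicas, $(z,\zeta^1,\zeta^2,\dots)$ is Gaussian with covariance $\mathrm{diag}(1,V_*,V_*,\dots)+\Delta$. By Lemma 2, $\Delta=O_*(N^{-1/2})$, and $W$ is a linear function of $\Delta$. Call $\Delta=0$ the reference law.

Under that law, the mean of $\theta(vh^a)$ given $z$ is $Z_v^0=\Phi(v\omega/\sqrt{V_*+\tau^2})$. The conditional means of $\theta(vh^a)/Z^0_v$ and $\theta'(vh^a)/Z_v^0$, multiplied by any polynomial in $\zeta^a$, grow at most polynomially in $z$, uniformly in $\tau$.

Restrict to $|z|\le\sqrt{L\ln N}$ for a constant $L$. There $1/Z_v^0$ and $\theta'$ are bounded by powers of $N$. We may therefore discard the events $|\Delta|>N^{-1/2+\varepsilon}$ and $\max|\zeta^a|>\ln N$, whose probabilities are smaller than any power of $N$.

On the remaining set, expand the Gaussian density to order $j$ in $\Delta$. The remainder is at most the reference density times $|\Delta|^{j+1}$ times a power of $\ln N$. The same is true for first derivatives of the density. Gaussian integration by parts converts a factor $g\cdot\mathbf e$ into such derivatives, with coefficients $O_*(1)$. Thus the integral of $f$ times any fixed product of the above ratios can be expanded with the stated error.

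(ii) Let $\delta_v=Z_v/Z_v^0-1$. Then $\delta_v^{2k}$ is the average of a product of $2k$ factors $\theta(vh^a)/Z_v^0-1$. Each has zero reference mean given $z$. A Taylor term therefore vanishes unless all $2k$ replicas occur as indices of $\Delta$, which needs at least $k$ factors of $\Delta$. Hence $\delta_v=O_*(N^{-1/4})$ on the restricted range.

(iii) Consider the event that $|z|>\sqrt{L\ln N}$ or $\max_v|\delta_v|>1/2$. At $n=1$ we are averaging, in the enlarged channel, a variable whose second moment is bounded by a power of $N$ independent of $L$. This uses $|\theta'/\theta|\le(1+|h|/\tau)/\tau$. For $f=1$ and complex $n$ we simply have $|Z_v^n|\le1$. For large $L$, the Cauchy–Schwarz inequality puts the contribution of the event into $\Omega$.

Off this event, expand $(1+\delta_v)^{n-n_0}$ binomially. By (ii), the remainder after a sufficiently high fixed power goes into $\Omega$. Apply (i) to each term and remove the cut-offs. By the argument in (ii), powers of $\delta_v$ above $2j+1$ contribute nothing up to order $j$.

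We obtain an approximation $\mathcal P(n)$ which is a finite sum. Each term is a polynomial in $n$ times an integral $E[(Z_v^0)^nU(z)]$, with $U$ of polynomial growth.

(iv) For integer $n\ge n_0$ the binomial expansion is exact. Then $\mathcal P(n)$ is the Taylor polynomial of a Gaussian integral over $n$ replicas. By the heat equation, it equals the right side of (9) or (10), with $V_*+\tau^2$ in place of $V_*$ in the coefficients.

Both expressions are analytic for $\mathrm{Re}\,n>0$ and polynomially bounded for $\mathrm{Re}\,n\ge1$. Carlson's theorem says that such functions coincide if they agree at all large integers. Dropping $\tau^2$ stays within the error.

For two channels, $x^a$ and $x'^b$ are independent $N(0,C)$ vectors, so $T_{ab}=O_*(N^{-1/2})$. By Jensen's inequality the same bound holds when either vector is replaced by its posterior mean. All cross covariances in (i) are thus $O_*(N^{-1/2})$. The proof applies with two variables $z,z'$, and with Carlson's theorem used in $n$ and in $n'$. ∎

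**The cavity equation.** Integrate by parts in $x^a$ under the posterior, for smooth $f$. The side channel produces the term $\sqrt r\,\mathbf e\cdot Y$. Integrating by parts in its noise, and treating $\xi$ as a replica, turns this into $r\sum_c\mathbf e\cdot x^c$. The $p$ outputs contribute equally. This gives the exact identity

$$\frac1N\nu\Big(f\,\mathbf e\cdot\Big[C^{-1}x^a-r\sum_{c\ne a}x^c\Big]\Big)=\frac1N\nu\big(\mathrm{div}_{x^a}(f\mathbf e)\big)+s\,E\,\mathcal E_1[f;a,\mathbf e]. \tag{11}$$

Here $\mathcal E_1$ refers to the channel $(p-1,r)$. We write $\nu_-$ for the average in that channel, so that $\nu(f)=E\,\mathcal E_1[f]$.

**Lemma 4.** *Let $q$ be the zero of $\Theta$, $\Sigma=\Sigma_{t(q)}$ and $M=C-\Sigma$. Then*

$$R^A_{ab}=Q^A_{ab}+O_*(N^{-1/2}),\qquad Q^A=(\mathrm{tr}\,A\Sigma)\,I+(\mathrm{tr}\,AM)\,\Pi .$$

*Proof.* By Lemma 2, the choice $q_*=\min(|m|^2/N,1-c_0)$ is allowed in Lemma 3. Extend $F$ from $[0,1-c_0]$ to a bounded smooth Lipschitz function $\tilde F$, and put

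$$\Upsilon_A=R_{12}^{AC^{-1}}-\big(r+s\tilde F(R_{12})\big)\big(\mathrm{tr}\,AC-R_{12}^A\big).$$

Use (11) with $a=1$, $\mathbf e=Ax^2$ and $f=\Upsilon_A^{2k-1}$. At order zero, (10) gives $F(q_*)\langle f(R^A_{22}-R^A_{23})\rangle$. By Lemma 2 we may replace $F(q_*)$ by $\tilde F(R_{12})$, and $R_{22}^A-R_{23}^A$ by $\mathrm{tr}\,AC-R^A_{12}$.

At order zero, (9) converts $\nu_-$ into $\nu$. It also gives $\nu_-|f|\le2\nu|f|+O(N^{-D})$. Since $\mathbf e\cdot\nabla_{x^1}\Upsilon_A=O_*(1)$, we obtain

$$\nu(\Upsilon_A^{2k})\le N^{-1/2+\varepsilon}\nu(|\Upsilon_A|^{2k-1})+N^{-1+\varepsilon}\nu(\Upsilon_A^{2k-2})+O(N^{-D}).$$

Hölder's inequality gives $\Upsilon_A=O_*(N^{-1/2})$.

Apply this to $A\Sigma_t$, for $t$ on a bounded grid of mesh $1/N$. Take the grid point nearest to $t(q_*)$, now with $q_*$ computed in the channel $(p,r)$. Using Lemma 2 and $t\Sigma_tC=C-\Sigma_t$,

$$m\cdot Am/N=\mathrm{tr}\,A(C-\Sigma_{t(q_*)})+O_*(N^{-1/2}).$$

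For $A=I$ this says that $\Theta(q_*)=O_*(N^{-1/2})$. By Lemma 1, $q_*=q+O_*(N^{-1/2})$. Lemma 2 completes the proof. ∎

## 5 Results from the cavity equations

From now on $q,\hat q,\Sigma$ solve (2). We consider only channels with $r+sF=\hat q+O(1/N)$. By Lemma 1, Lemma 4 holds for all of them with these same parameters, and we may take $q_*=q$ in Lemma 3. Put $M=C-\Sigma$ and $w=\mathrm{tr}\,\Sigma M$. Then $\hat q(u+w)=q$.

### Overlap covariances

We regard arrays $B_{ab,cd}$ that are symmetric within each pair and invariant under relabelling as operators on symmetric replica matrices. Three of them are needed:

$$\mathcal C_{ab,cd}=N\nu(W_{ab}W_{cd}),\qquad \Xi_{ab,cd}=\frac12\Big(\frac{G_{abcd}}G-\frac{G_{ab}G_{cd}}{G^2}\Big),$$

$$\Lambda U=uU+w(\Pi U+U\Pi)+(\mathrm{tr}\,M^2)\,\Pi U\Pi .$$

Take $f=\sum U_{cd}W_{cd}$, with $U$ symmetric and finitely supported, and $\mathbf e=Ax^b$ in (11). Use (10) at order one. Then use (9) at order one to return from $\nu_-$ to $\nu$; this supplies the subtracted term in $\Xi$. By Lemma 4, as matrices in $a,b$,

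$$\nu\Big(f\big[R^{AC^{-1}}-\hat q(\Pi-I)R^A-(\mathrm{tr}A)I\big]\Big)=\Big[\tfrac2NU+s\,\Xi\,\nu(fW)\Big]Q^A+O_*(N^{-3/2}).$$

Add the equation for $A=\Sigma$ to $\Pi$ times the equation for $A=M$. We have $\Sigma C^{-1}+\hat q\Sigma=I$, $MC^{-1}=\hat q\Sigma$ and $\Pi(\Pi-I)=0$. The left side therefore becomes $\nu(fW)$, and the right side becomes $\Lambda$ applied to the bracket. Thus

$$\mathcal D\,\mathcal C=2\Lambda+O_*(N^{-1/2}),\qquad\mathcal D=1-s\Lambda\Xi . \tag{12}$$

For integer $n\ge4$, the symmetric matrices split into three invariant parts [15]:

- the longitudinal plane, with basis $O=\Pi-I$ and $I$;
- $n-1$ anomalous planes, with bases $(1-\delta_{ab})(\eta_a+\eta_b)$ and $\delta_{ab}\eta_a$, where $\sum\eta_a=0$;
- the replicon space, of dimension $n(n-3)/2$.

An array $B$ acts on them by $2\times2$ blocks $B^L$ and $B^A$, and by the scalar $B^R=2(B_{12,12}-2B_{12,13}+B_{12,34})$. The entries of the blocks are polynomials in $n$ and in the entries of $B$. So, for every $n$, the blocks are multiplicative and

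$$\mathrm{Tr}_nB:=\sum B_{ab,ab}=\mathrm{Tr}\,B^L+(n-1)\,\mathrm{Tr}\,B^A+\tfrac12n(n-3)B^R .$$

For the same reason, the product of the three characteristic polynomials annihilates $B$. Hence a bounded array has a bounded inverse if its three determinants are bounded away from zero.

### The three blocks

Orthant probabilities are unchanged when one coordinate is rescaled. Differentiating this invariance gives

$$\sum_cQ_{ac}G_{ac}=0,\qquad\sum_cQ_{ac}G_{ackl}=-(\delta_{ak}+\delta_{al})G_{kl}. \tag{13}$$

These identities extend from integer $n$ by Carlson's theorem. At $n=1$ we also have $F'=G_{1122}-2G_{1123}+G_{1234}$. Solving this together with the cases $(a,k,l)=(1,2,3),(1,1,2),(1,2,2)$ of (13) gives

$$G_{1234}=(1+2q)\kappa,\quad G_{1123}=2q\kappa,\quad G_{1122}=F'+(2q-1)\kappa,\quad G_{1112}=-F-q(F'-\kappa).$$

In the **replicon** part, at $n=1$, we have $\Lambda^R=u$ and $\Xi^R=F'$. So $\mathcal D^R=1-suF'\ge d_R$.

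In the **anomalous** part, at $n=1$,

$$\Xi^A=\begin{pmatrix}G_{1122}-3G_{1123}+2G_{1234}&\frac12(G_{1112}-G_{1123})\\ G_{1123}-G_{1112}&-\frac12G_{1122}\end{pmatrix}=\begin{pmatrix}\beta_1&-\beta_2/2\\ \beta_2&-q\beta_2/2\end{pmatrix},$$

$$\Lambda^A=\begin{pmatrix}u-w&w\\-2w&u+2w\end{pmatrix},$$

where $\beta_1=F'+\kappa$ and $\beta_2=F+q\beta_1$. Use $\alpha F(u+w)=q$ and $V\beta_1-F=2F'-F/V$. At $s=\alpha$ we find

$$\det\mathcal D^A=1-\alpha\big[(u-w)\beta_1+(2w-q(u+w))\beta_2\big]=d_A .$$

In the **longitudinal** part we need the first order in $\epsilon=n-1$. The coefficient of $O$ in $\Xi O$ is

$$x_L=\frac{G_{1122}+2(n-2)G_{1123}+\frac12(n-2)(n-3)G_{1234}}{G}-\frac{n(n-1)G_{12}^2}{2G^2}.$$

Therefore $x_L=\Xi^R+\epsilon\beta_3+O(\epsilon^2)$, where $\Xi^R$ is taken at the same $n$ and $\beta_3=(q-\frac32)\kappa-\frac12F^2$.

By (13), $\Xi Q=-(G_{12}/G)(O-\epsilon qI)$. This and the symmetry of $\Xi$ determine the other entries. With $\chi=F+qF'$ and $y=\gamma-u$,

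$$\Xi^L\simeq\begin{pmatrix}x_L&-\chi\\-\epsilon\chi&\epsilon q(F+\chi)\end{pmatrix},\qquad\Lambda^L\simeq\begin{pmatrix}u+\epsilon y&y\\ \epsilon y&\gamma\end{pmatrix}.$$

The omitted terms affect $\det\mathcal D^L$ only at order $\epsilon^2$. In particular, $\det\mathcal D^L=\mathcal D^R$ at $n=1$, for every $s$. At $s=\alpha$ and $n=1$,

$$\begin{aligned}\partial_n\ln\frac{\det\mathcal D^L}{\mathcal D^R}&=\alpha\big[y\chi-\gamma q(F+\chi)\big]-\frac{\alpha[u\beta_3+y(F'-\chi)]}{d_R}+\frac{\alpha^2u\chi(yF'-\gamma\chi)}{d_R}\\&=\frac\alpha{d_R}\Big\{\gamma\big[2VF-V^2F'-\lambda\big]-u\big[2\chi-F'+\beta_3\big]\Big\}.\end{aligned}\tag{14}$$

To invert $\mathcal D$ at $n=1$, it remains to bound $\det\mathcal D^A$. Split $\mathcal C$ into the mean posterior covariance and $N\,E[\langle W_{ab}\rangle\langle W_{cd}\rangle]$. The first part is bounded by the Poincaré inequality. The second depends only on whether $a=b$ and whether $c=d$, so its anomalous block is zero. Thus $\mathcal C^A$ is bounded.

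Since $\det\Lambda^A=u(u+w)$ is bounded below, (12) bounds $|\det\mathcal D^A|$ below at every $s=p/N$. This determinant is Lipschitz in $s$ and equals 1 at $s=0$. For large $N$ it is therefore bounded below by a positive constant on all of $[0,\alpha]$. We conclude that

$$\mathcal C=2\mathcal D^{-1}\Lambda+O_*(N^{-1/2}). \tag{15}$$

### The average information

Let $\mathcal H(p,r)=I(\xi;Y)+H(v_1,\dots,v_p\,|\,Y,J)$, averaged over $J$. Then

$$\mathcal H(P,0)=EH,\qquad\mathcal H(0,\hat q)=\tfrac12\ln\det(I+\hat qC).$$

We join these two channels through $r_p=(P-p)F/N$. Both changes in step $p$ are measured from the channel $(p,r_{p+1})$.

Adding an output increases $\mathcal H$ by $-\partial_nE\,\mathcal E_n[1]$ at $n=1$. We have $\nu(W_{aa})=0$ exactly, so (9) gives

$$\mathcal H(p+1,r_{p+1})-\mathcal H(p,r_{p+1})=\psi-\frac F2\nu(W_{12})-\frac1{8N}\partial_n\sum G_{abcd}\,\mathcal C_{ab,cd}+O_*(N^{-3/2}).$$

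For the side channel we use the standard identities $\partial_r\mathcal H=\frac12E\,\mathrm{Tr}\,S$ and $\partial_r^2\mathcal H=-\frac12E\,\mathrm{Tr}\,S^2$ [17]. Here $E\,\mathrm{tr}\,S=V-\nu(W_{12})$ and $E\,\mathrm{tr}\,S^2=\mathcal C^R/2$. By (15), the latter is constant over the step up to $O_*(N^{-1/2})$. Hence

$$\mathcal H(p,r_p)-\mathcal H(p,r_{p+1})=\frac F2\big(V-\nu(W_{12})\big)-\frac{F^2}{8N}\mathcal C^R+O_*(N^{-3/2}).$$

The unknown bias $\nu(W_{12})$ cancels in the difference.

Counting patterns, and using $G_{11}=O(n-1)$, gives $\partial_n\sum G_{ab}G_{cd}\,\mathcal C_{ab,cd}=F^2\mathcal C^R$ at $n=1$. The normalisation by $G$ in $\Xi$ does not affect these derivatives, because the sums vanish at $n=1$. Therefore

$$\mathcal H(p+1,r_{p+1})-\mathcal H(p,r_p)=\psi-\frac{FV}2-\frac1{4N}\partial_n\mathrm{Tr}_n(\Xi\,\mathcal C)+O_*(N^{-3/2}). \tag{16}$$

In (16) the array $\mathcal C$ does not depend on $n$. However, at $n=1$ we have $\mathrm{Tr}_1(\Xi B)=\Xi_{11,11}B_{11,11}=0$ for every $B$. We may thus substitute (15) and let its right side vary with $n$, without changing the derivative. Define

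$$\mathcal L(s,n)=\ln\det\mathcal D^L+(n-1)\ln\det\mathcal D^A+\tfrac12n(n-3)\ln\mathcal D^R .$$

Then $\partial_s\mathcal L=-\mathrm{Tr}_n(\Xi\mathcal D^{-1}\Lambda)$, so the correction in (16) is $\partial_s\partial_n\mathcal L/2N$. Summing over $p$ gives

$$EH=Ni_{RS}+\tfrac12\partial_n\mathcal L(\alpha,1)+O_*(N^{-1/2}).$$

Finally, $\partial_n\mathcal L(\alpha,1)$ is the sum of (14) and $\ln d_A-\frac12\ln d_R$. This equals $2i_1$, which proves the first part of (6).

### Self-averaging

Now $r=0$. Reveal the rows in order, with filtration $\mathcal F_\mu$, and let $\delta H_\mu$ be the martingale differences of $H$.

Remove row $\mu$ and call it $g$. The entropy of the remaining outputs does not depend on $g$. So $\delta H_\mu$ is also the martingale difference of

$$H^+=-\partial_nE_v\sum_{v_\mu}Z_{v_\mu}^n\Big|_{n=1},$$

where $E_v$ averages over the remaining outputs at fixed couplings.

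Take a second channel with an independent input, the same first $\mu-1$ rows, and independent later rows. Then

$$E[\delta H_\mu^2|\mathcal F_{\mu-1}]=E\big[\mathrm{Cov}_g(H^+,H'^+)\,\big|\,\mathcal F_{\mu-1}\big].$$

Apply Lemma 3 at order two. Terms without $T$ cancel in the covariance, and terms linear in $T$ vanish by parity. What remains is $\frac12\sum G_{ac}G'_{bd}\langle T_{ab}T_{cd}\rangle$. By (13),

$$\partial_n\sum G_{ac}\langle x^a(x^c)^{\mathsf T}\rangle=F\big(mm^{\mathsf T}-q\langle xx^{\mathsf T}\rangle\big).$$

Its average under $E_v$ is $F(VC-\bar S)$, where $\bar S=E_vS$. Thus, up to $O(N^{-3/2+\varepsilon})$ in $L^1$,

$$\mathrm{Cov}_g(H^+,H'^+)=\frac{F^2}{2N}\,\mathrm{tr}\big[(VC-\bar S)(VC-\bar S')\big]. \tag{17}$$

*The trace in (17) concentrates.* Removing a row increases $\bar S$ by the covariance matrix of the change in the posterior mean. This matrix is positive. Because the removed output $v$ is binary, its trace is the average of $|\mathrm{Cov}(x,v)|^2/\mathrm{Var}(v)\le K$, with moments taken given the other outputs. Changing one row thus changes the trace in (17) by $O(1/N)$. By the Efron–Stein inequality its variance is $O(1/N)$.

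*Its mean can be computed.* Lemma 4 gives $E\,\mathrm{tr}\,C\bar S=\mathrm{tr}\,C\Sigma+O_*(N^{-1/2})$. For the remaining term put

$$\delta x=x^1-x^2,\qquad\delta x'=x'^1-x'^2,\qquad f=\delta x\cdot\delta x'/N,\qquad\mathbf e=\Sigma\,\delta x' .$$

Then $N\nu(f^2)=4E\,\mathrm{tr}\,\bar S\bar S'$. Subtract (11) for $a=2$ from (11) for $a=1$, treating shared and unshared rows separately. Use (10) at order one, together with

$$\mathbf e\cdot x^c/N=O_*(N^{-1/2}),\qquad\mathbf e\cdot x'^c/N=u(\delta_{c1}-\delta_{c2})+O_*(N^{-1/2}).$$

There are three contributions, up to a total error $O_*(N^{-3/2})$.

- The divergence gives $4u/N$.
- The sum over unprimed replicas, from all rows, gives $-\hat q\,\nu(f\,\mathbf e\cdot\delta x)/N$.
- The sum over primed replicas occurs only for shared rows. By parity, only its term linear in $T$ survives. Each shared row gives $uF^2\nu(f^2)/N$.

Since $\mathbf e\cdot(C^{-1}+\hat q)\delta x=Nf$, we obtain, with $t=(\mu-1)/N$,

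$$E\,\mathrm{tr}\,\bar S\bar S'=\frac{u}{1-tuF^2}+O_*(N^{-1/2}).$$

Summing (17) over $\mu$ now yields, with an $L^1$ error $O(N^{-1/2+\varepsilon})$,

$$\sum_\mu E[\delta H_\mu^2|\mathcal F_{\mu-1}]=\frac{F^2}2\int_0^\alpha\Big[\mathrm{tr}(VC-\Sigma)^2-u+\frac u{1-tuF^2}\Big]dt=\sigma^2. \tag{18}$$

This proves the second part of (6).

*The increments are small.* Step (ii) of Lemma 3 gives $Z_{v}=\Phi(v\,g\cdot m/\sqrt V)+O_*(N^{-1/4})$. Since $h_2$ is Hölder continuous with exponent $1/2$,

$$H^+=E_v\,h_2\big(\Phi(g\cdot m/\sqrt V)\big)+O_*(N^{-1/8}).$$

The first term is Lipschitz in $g$ with a bounded constant, because $E_v\,mm^{\mathsf T}\le C$. By Gaussian concentration it fluctuates in $g$ by $O_*(N^{-1/2})$. Hence $\delta H_\mu=O_*(N^{-1/8})$, and $\sum_\mu E\,\delta H_\mu^{10}\to0$.

The martingale central limit theorem [18] needs exactly this Lyapunov condition and the convergence (18) of the conditional variances. It gives $(H-EH)/\sigma\to N(0,1)$, which completes the proof of the Theorem. ∎

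## 6 Conclusions

The total information of the binary channel is $Ni_{RS}+i_1$ plus an asymptotically Gaussian variable of variance $\sigma^2$. The constant $i_1$ is the contribution of quadratic fluctuations around the RS saddle point, established here with a controlled error at every $\alpha$.

This determines the finite-size behaviour that [4] examined numerically. The replica solution is exact and analytic, so neither the expression of [3] nor the proposed transition is correct. The constant term is too small to account for the reported cubic coefficient. The relative fluctuation is asymptotic to $\sigma/(Ni_{RS})$, so the exponent $-1/2$ fitted for $N\le14$ is not the asymptotic one.

Our estimates are not uniform as $X\to1$ or $\alpha\to\infty$. We expect, but have not proved, that the errors in (6) are $O(1/N)$.
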